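# Sharp bounds for rank-determining sets of metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that a metric graph of genus $g$ has a rank-determining set of $g+1$ points, and conjectured that no minimal rank-determining set is larger. Lim, Payne and Potashnik found counterexamples with $2g-2$ points. We prove that the exact bound is $\max\{g+1,2g-2\}$ and classify the extremal sets for $g\ge4$. We also improve Luo's existence theorem: $g$ points suffice unless the graph is a cactus, and $(\frac12+o(1))g$ points suffice for graphs of large girth and for almost all trivalent graphs. Every trivalent graph needs at least $g/2+1$ points. Finally, we reduce Luo's criterion to its irredundant form and show that testing it is coNP-complete.

## 1. Introduction

Let $\Gamma$ be a compact connected metric graph of genus $g\ge1$, and let $A\subseteq\Gamma$ be nonempty. For a divisor $D$, the restricted rank $r_A(D)$ is the largest $s$ such that $|D-E|\neq\emptyset$ for all effective $E$ of degree $s$ supported in $A$. It is $-1$ if $|D|=\emptyset$.

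The set $A$ is *rank-determining* if $r_A(D)=r_\Gamma(D)$ for every $D$. It is *minimal* if, in addition, no proper subset is rank-determining. Write $\operatorname{rd}(\Gamma)$ for the smallest size of a rank-determining set.

### Previous results

Luo [L] proved that the vertex set of a loopless model is rank-determining (see also [HKN]), and that
$$\operatorname{rd}(\Gamma)\le g+1.$$
He deduced both statements from a topological criterion, recalled in §2. Backman [B] reproved the criterion for finite sets using orientations. Amini and Baker [AB] extended the vertex-set theorem to metrized complexes.

On an algebraic curve, any $g+1$ points are rank-determining (Varley; see [L]). Luo accordingly conjectured that every minimal rank-determining set of $\Gamma$ has at most $g+1$ points.

Lim, Payne and Potashnik [LPP, Theorem 1.3] disproved this. The *loop of loops* of genus $g\ge3$ is a cycle on $2g-2$ vertices with every second edge doubled. They showed that its $2g-2$ vertices form a minimal rank-determining set. The only upper bound I know in the literature is Luo's remark that a minimal set has at most two points on each edge.

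### New results

The first theorem gives the correct form of Luo's conjecture.

**Theorem A.** *Every minimal rank-determining set $A$ of $\Gamma$ satisfies*
$$|A|\le\max\{g+1,\ 2g-2\},$$
*and every closed rank-determining set contains a rank-determining subset of at most this size. The bound is attained in every genus.*

*If $g\ge4$ and $A$ is minimal with $|A|=2g-2$, then after contracting all bridges, $(\Gamma,A)$ is homeomorphic to one of the following pairs.*

1. *A loop of loops, with its $2g-2$ vertices.*
2. *For $g=4$ only: a triangle with a second edge parallel to each side, with two interior points on each of the three added edges.*

*Both are minimal rank-determining sets.*

The second theorem improves the bound $\operatorname{rd}(\Gamma)\le g+1$. Let $\tau(\Gamma)$ be the smallest number of points meeting all cycles of $\Gamma$. It equals the feedback vertex number of any model. A *cactus* is a connected graph in which each edge lies on at most one cycle.

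From now on, a *model* of $\Gamma$ is a finite **simple** graph whose geometric realization is $\Gamma$. Every finite subset of $\Gamma$ lies in the vertex set of some model.

**Theorem B.**

1. *$\operatorname{rd}(\Gamma)\ge\tau(\Gamma)+1$. In particular, if all valences are at most $\Delta$, then $\operatorname{rd}(\Gamma)\ge 1+g/(\Delta-1)$. This is sharp for every $\Delta\ge3$.*
2. *$\operatorname{rd}(\Gamma)=g+1$ if and only if $\Gamma$ is a cactus. Otherwise $\operatorname{rd}(\Gamma)\le g$, with equality for loops of loops.*
3. *If $\Gamma$ has a model of minimum degree at least $3$ and girth at least $\gamma\ge3$, then*
$$\operatorname{rd}(\Gamma)<\frac{\gamma+4}{2\gamma-1}\,g\qquad\text{and}\qquad \operatorname{rd}(\Gamma)<\tau(\Gamma)+\frac{2g}{\gamma-1}.$$
4. *For a uniformly random connected simple trivalent graph on $2g-2$ labelled vertices, with arbitrary edge lengths, $\operatorname{rd}(\Gamma)/g\to\frac12$ in probability.*

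By part 1, the limiting constant $\frac12$ in part 3 is best possible.

Theorem A rests on a sharper form of Luo's criterion. Let $G$ be a model. Call a nonempty set $U\subseteq V(G)$ *tight* if the induced subgraph $G[U]$ is a tree and every component $X$ of $G-U$ satisfies the following conditions.

- **(T1)** Some vertex of $X$ has at least two neighbours in $U$.
- **(T2)** Whenever a vertex of $X$ has distinct neighbours $p,q\in U$, all neighbours of $X$ in $U$ lie on the $p$–$q$ path of $G[U]$.

**Theorem C.**

1. *A nonempty set $A\subseteq V(G)$ is rank-determining if and only if it meets every tight set. No tight set can be omitted from this test.*
2. *Deciding whether $A\subseteq V(G)$ is rank-determining is coNP-complete, even for graphs of maximum degree $3$.*

## 2. Preliminaries

Write $\beta(K)$ for the first Betti number of a graph $K$.

A connected open set $O\subseteq\Gamma$ is *special* if every component of $\Gamma\setminus O$ contains a point with at least two tangent directions leading into $O$. We use the following result.

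**Luo's criterion** [L, §3.2]. *A nonempty set $A\subseteq\Gamma$ is rank-determining if and only if it meets every nonempty special open set.*

For a connected simple graph $G$, call a nonempty set $U\subseteq V(G)$ *special* if $G[U]$ is connected and every component of $G-U$ satisfies (T1).

**Lemma 2.1.** *Let $G$ be a model of $\Gamma$.*

1. *A nonempty set $A\subseteq V(G)$ is rank-determining if and only if it meets every special vertex set.*
2. *Minimal rank-determining sets are finite. Every closed rank-determining set contains a finite one.*

*Proof.* A nonempty special open set $O$ contains a vertex. Otherwise it would be an interval inside an edge, and each of its two endpoints would have only one direction into $O$. Since $O$ is connected, we obtain:

$(*)$ Each point of $O$ on an edge is joined to an end of that edge by a segment of the edge lying in $O$.

(1) Let $U$ be a special vertex set disjoint from $A$. The union of $U$ and the open edges incident with $U$ is a special open set disjoint from $A$.

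Conversely, let $O$ be a nonempty special open set disjoint from $A$, and put $U=O\cap V(G)$. Then $G[U]$ is nonempty and connected. Let $Y$ be a component of $G-U$. By $(*)$, the component of $\Gamma\setminus O$ containing $Y$ consists of $Y$ and closed initial segments, possibly trivial, of the edges from $Y$ to $U$. A point of this component with two directions into $O$ must be a vertex of $Y$ with two neighbours in $U$. So $U$ is special.

(2) Suppose $x$ lies between $y$ and $z$ on an edge. By $(*)$, every special open set containing $x$ contains $y$ or $z$. Hence a minimal set has at most two points on each edge. From a closed rank-determining set, it suffices to keep the extreme points on each edge. ∎

Let $\pi:\Gamma\to\overline\Gamma$ contract all bridges. It is standard that $\pi_*$ is an isomorphism of Picard groups (see [LPP, §§1, 2.2]). As $\pi$ is onto, $\pi_*$ identifies the effective classes. Therefore $r_A(D)=r_{\pi(A)}(\pi_*D)$, and we obtain the following lemma.

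**Lemma 2.2.** *A set $A$ is rank-determining if and only if $\pi(A)$ is. Hence $\operatorname{rd}(\Gamma)=\operatorname{rd}(\overline\Gamma)$, and $\pi$ maps each minimal rank-determining set bijectively onto a minimal one.*

## 3. The minimal obstructions

**Proposition 3.1.** *The inclusion-minimal special vertex sets are exactly the tight sets.*

*Proof.* Let $U$ be a minimal special set. Take $a\in U$ and the vertex set $U'$ of a component of $G[U\setminus\{a\}]$. Let $Z$ be the component of $G-U'$ containing $a$. Then $Z$ contains $U\setminus U'$.

Every other component of $G-U'$ is a component of $G-U$ with all its neighbours in $U'$. It therefore has a vertex with two neighbours in $U'$. Since $U'$ is not special,

$(**)$ no vertex of $Z$ has two neighbours in $U'$.

If $G[U]$ has a cycle, choose $a$ on it and choose $U'$ to contain the rest of the cycle. Then $a$ violates $(**)$. So $G[U]$ is a tree.

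Suppose (T2) fails for a vertex $v\in X$ with neighbours $p,q$. Choose a neighbour $a\in U$ of $X$ off the $p$–$q$ path, and choose $U'$ to contain this path. Then $v\in Z$, contradicting $(**)$. Thus $U$ is tight.

Conversely, let $U$ be tight, hence special, and suppose $U'\subsetneq U$ is special. Let $Z$ be a component of $G-U'$ that meets $U$. Some $v\in Z$ has distinct neighbours $p,q\in U'$.

Since $G[U']$ is a subtree of the tree $G[U]$, we have $v\notin U$. So $v$ lies in a component $X$ of $G-U$. By (T2), all neighbours of $X$ in $U$ lie on the $p$–$q$ path, and hence in $U'$. Then $Z=X$, although $Z$ meets $U$. This is a contradiction. ∎

*Proof of Theorem C(1).* The criterion follows from Lemma 2.1 and Proposition 3.1. If $U$ is tight, then $V(G)\setminus U$ is nonempty because $g\ge1$. This set meets every other tight set, but it is not rank-determining. ∎

## 4. Proof of Theorem A

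### 4.1. The examples

Minimal sets of size $g+1$ exist by [L, §3.4], or by Theorem B(2). Example 1 is minimal by [LPP].

In example 2, use the model whose vertices are the corners $p,q,r$ and the six points of $A$. Let $U\subseteq\{p,q,r\}$ be nonempty.

- If $|U|=1$, no vertex has two neighbours in $U$.
- If $U$ contains two corners, the two points on the added edge between them form a component of $G-U$ that violates (T1).

So $A$ is rank-determining.

Now let $p,a,b,q$ be the consecutive vertices along an added edge. The set $\{p,q,a\}$ is special: its complement has the component $\{b\}$ and one further component, which contains $r$. This set meets $A$ only in $a$. By symmetry, $A$ is minimal.

By Lemmas 2.1 and 2.2, it remains to prove the following proposition. Both examples have exactly $2g-2$ points, so it gives both the bound and the classification.

**Proposition 4.1.** *Let $G$ be a bridgeless model, and let $A\subseteq V(G)$ be a minimal rank-determining set with $|A|\ge g+2$ and $|A|\ge2g-2$. Then $(\Gamma,A)$ is one of the two examples.*

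### 4.2. Cycles supplied by minimality

Call a cycle *light* if it contains at most two points of $A$.

For each $a\in A$, minimality and Theorem C(1) give a tight set $U_a$ with $U_a\cap A=\{a\}$. Let $c_a\ge1$ be the number of components of $G-U_a$.

In each component $X$, choose a vertex $v_X$ with two neighbours in $U_a$. Let $P_X$ be the path in $G[U_a]$ joining these neighbours, and let $C_X$ be the cycle formed by $P_X$ and $v_X$. Then $A\cap C_X\subseteq\{a,v_X\}$, so $C_X$ is light.

Consider an edge of the tree $G[U_a]$. Since it is not a bridge of $G$, some $X$ has neighbours on both sides of it. By (T2), the edge lies on $P_X$. Thus $K_a=\bigcup_X C_X$ consists of the whole tree $G[U_a]$ and $c_a$ further vertices, each attached by two edges. In particular,
$$a\in K_a,\qquad \beta(K_a)=c_a,\qquad A\cap K_a\subseteq\{a\}\cup\{v_X\}_X. \tag{1}$$

If every $X$ were a single vertex, then $|A|\le c_a+1\le g+1$. So we can fix a component $X_a$ with more than one vertex. Write $v_a=v_{X_a}$ and $C_a=C_{X_a}$. The vertex $v_a$ has an edge inside $X_a$, and this edge is not in $K_a$. Therefore
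$$\deg v_a\ge3,\qquad A\cap C_a\subseteq\{a,v_a\}. \tag{2}$$

For a subgraph $K$, define its *defect* by
$$\delta(K)=2\beta(K)-|A\cap K|.$$
Our hypothesis says that $\delta(G)\le2$. If a cycle $C$ is not contained in $K$, then
$$\delta(K\cup C)\ge\delta(K)+2-|(A\cap C)\setminus K|. \tag{3}$$
So adding a light cycle never decreases the defect.

Let $L$ be the union of all light cycles. By (1), $A\subseteq L$. Adding the light cycles one at a time gives
$$\delta(K)\le\delta(L)\ \text{ for } K\subseteq L,\qquad \delta(L)\ge0,\qquad \delta(G)=\delta(L)+2\bigl(g-\beta(L)\bigr). \tag{4}$$

### 4.3. The case $L\ne G$

Since $G$ is bridgeless, $\beta(L)\le g-1$. By (4), $\delta(L)=0$ and $|A|=2g-2$.

Two distinct light cycles cannot share a point of $A$, since their union would have positive defect. Also $0\ge\delta(K_a)\ge c_a-1$ by (1). Hence $c_a=1$ and $A\cap C_a=\{a,v_a\}$ for every $a\in A$.

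Put $b=v_a$. The light cycles $C_a$ and $C_b$ both contain $b$, so they coincide and $v_b=a$. By (2), every $a\in A$ has degree at least $3$.

All degrees in $G$ are at least $2$, and
$$\sum_v(\deg v-2)=2g-2=|A|.$$
So the points of $A$ have degree $3$, and all other vertices have degree $2$. The distinct cycles $C_a$ are therefore disjoint. They cover $A$, and each has exactly two branch points. Contracting them leaves a connected $2$-regular graph. Hence $(\Gamma,A)$ is example 1.

### 4.4. The case $L=G$

Now every edge lies on a light cycle, and every subgraph has defect at most $2$.

**Step 1. We have $c_a\le2$ for all $a\in A$.**

If $v_a\notin A$, then $\delta(K_a)\ge c_a$ by (1). If $v_a\in A$, add to $K_a$ a light cycle through an edge at $v_a$ that is not in $K_a$. By (1) and (3), the result has defect at least $c_a$. In both cases $c_a\le2$.

An *ear* of a cycle $C$ will mean a component of $\Gamma\setminus C$ that is an open arc of valence-$2$ points. Its ends lie on $C$ and may coincide.

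**Step 2. If $M$ is a subgraph with $\delta(M)=2$, then the following hold.**

- (a) Every edge at a point of $A\cap M$ lies in $M$. Every point of $A\setminus M$ has degree $2$.
- (b) If $a\in A\setminus M$, then $C_a\subseteq M$, and $a$ lies on an ear $E_a$ of $C_a$ containing exactly two points of $A$.
- (c) For such $a$, the vertex $v_a$ is not an end of $E_a$. It is an end of every other ear of $C_a$ that meets $A$.

To prove these, note the following consequence of (3).

$(\dagger)$ A light cycle not contained in $M$ has two points of $A$, both outside $M$.

This gives the first assertion of (a). For $a\in A\setminus M$, take a light cycle $C$ through $a$. Then $\delta(M\cup C)=2$, and the first assertion applied to $M\cup C$ gives $\deg a=2$.

Let $a\in A\setminus M$. If $C_a\not\subseteq M$, then $(\dagger)$ and (2) give $v_a\in A\setminus M$. This contradicts (a), since $\deg v_a\ge3$. So $C_a\subseteq M$, and $a\notin C_a$.

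By (1) and Step 1, the graph $G-U_a$ has exactly one further component $X'$, and $a\in C_{X'}$. By $(\dagger)$, the vertex $b=v_{X'}$ lies in $A\setminus M$. It has degree $2$, so $X'=\{b\}$.

The paths $P_{X_a}$ and $P_{X'}$ cover the tree $G[U_a]$, so they intersect in a path, possibly a single vertex. Thus $E_a=C_{X'}\setminus C_a$ is an open arc with its ends in $U_a$. By (T2), its vertices have no neighbours in $X_a$, so they have degree $2$ in $G$. Hence $E_a$ is an ear, $A\cap E_a=\{a,b\}$, and $v_a$ is not an end of $E_a$.

Finally, a point of $A$ on another ear lies in $X_a$. The graph $X_a$ is connected and meets $C_a$ exactly in $v_a$. So $v_a$ is an end of that ear. This proves (b) and (c).

**Step 3. Construction of $M$.**

Call a light cycle *branched* if all its points in $A$ have degree at least $3$. This includes cycles disjoint from $A$.

A branched cycle exists. If $b=v_a\in A$ for some $a$, then $C_b$ is branched by (2). Otherwise $A\cap C_a\subseteq\{a\}$ for all $a$. If equality always held, the cycles $C_a$ would be linearly independent, giving $|A|\le g$. So some $C_a$ is disjoint from $A$.

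Choose a branched cycle $C$ with $j=|A\cap C|$ as small as possible, and define $M$ as follows.

- If $j=0$, put $M=C$.
- If $A\cap C=\{v\}$, put $M=C\cup D$, where $D$ is a light cycle through an edge at $v$ not in $C$.
- If $A\cap C=\{v,w\}$, choose $D$ in the same way. If $w\in D$, put $M=C\cup D$. Otherwise also add a light cycle through an edge at $w$ not in $C$.

In each case $|A\cap M|\le2j$, and $\delta(M)\ge2$ by (3). Hence $\delta(M)=\delta(G)=2$. It follows that $|A|=2g-2$. Since $|A|\ge g+2$, we get $g\ge4$ and $|A|\ge6$.

In particular, there is some $a\in A\setminus M$. By (b) and (2), $A\cap C_a\subseteq\{v_a\}$ for every such $a$. Thus $C_a$ is branched, and $j\le1$.

**Step 4. The case $j=1$ is impossible.**

Here $\beta(M)\ge2$, $|A\cap M|\le2$ and $\delta(M)=2$. So $\beta(M)=2$ and $A\cap M=\{v,d\}$ with $d\in D\setminus C$. By (a), $\deg d=2$. Moreover, $C$ is the only cycle of $M$ avoiding $d$.

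Let $a\in A\setminus M$. By the minimality of $j$, we have $A\cap C_a=\{v_a\}$. Since $C_a\subseteq M$ and $\deg v_a\ge3$, this forces $v_a=v$ and $C_a=C$.

There are at least four such points $a$, so by (b) they lie on at least two distinct ears $E_a,E_{a'}$ of $C$. Statement (c) for $a$ says that $v$ is an end of $E_{a'}$. Statement (c) for $a'$ says that it is not. This is a contradiction.

**Step 5. The case $j=0$ gives example 2.**

Now $C_a=C$ for all $a\in A$. By (b), the points of $A$ lie in pairs on ears $E_1,\dots,E_{g-1}$ of $C$. The union of $C$ and these ears has genus $g$. As $G$ is bridgeless, this union is all of $G$.

Choose $a_i\in A\cap E_i$. By (c), $v_{a_i}$ is an end of $E_k$ exactly when $k\ne i$. So the vertices $v_{a_i}$ are distinct, and each ear has at least $g-2$ distinct ends. Hence $g=4$, and the three ears join the three pairs among $v_{a_1},v_{a_2},v_{a_3}$. This is example 2.

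This proves Proposition 4.1 and Theorem A. ∎

## 5. Proof of Theorem B

### 5.1. The lower bound

A rank-determining set need not meet every cycle, as example 2 shows. To construct a smaller set that does, we prove a statement suited to induction.

**Proposition 5.1.** *Let $G$ be a connected simple graph. Let $X_1,\dots,X_c$, with $c\ge1$, be disjoint vertex sets inducing connected subgraphs, and let $x_i\in X_i$. Suppose that $R=V(G)\setminus\bigcup_i X_i$ contains no special set. Then some set of at most $c-1$ vertices meets every cycle of $G[R\cup\{x_1,\dots,x_c\}]$.*

*Proof.* We use induction on $|R|$. If $R=\emptyset$, take $\{x_2,\dots,x_c\}$.

Let $\mathcal W$ be the set of components of $G[R]$. Form a connected simple graph $H$ by contracting each $X_i$ and each $W\in\mathcal W$ to a node. No two nodes of $\mathcal W$ are adjacent. Let $t(W)$ be the number of components of $H-W$, which equals the number of components of $G-W$.

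*Choice of a separated family.* For each $W\in\mathcal W$ and each component $Y$ of $H-W$ not containing $X_1$, choose a neighbour $s(W,Y)\in Y$ of $W$. Let $\mathcal S$ consist of $X_1$ and all the nodes $s(W,Y)$. We claim that any two entries of this list are separated in $H$ by a single node of $\mathcal W$.

The node $W$ separates $s(W,Y)$ from $X_1$, and from $s(W,Y')$ when $Y'\ne Y$. Now let $W\ne W'$, and suppose that neither $W$ nor $W'$ separates $s(W,Y)$ from $s(W',Y')$. Then $W'\in Y$ and $W\in Y'$. So each of $W,W'$ is strictly farther from $X_1$ than the other, which is impossible.

The claim has three consequences.

- The entries are distinct, so $|\mathcal S|=1+\sum_W(t(W)-1)$.
- No two nodes of $\mathcal S$ are adjacent, and $H[\mathcal S\cup\mathcal W]$ is a forest. Indeed, a cycle in it would contain two nodes of $\mathcal S$, and no single node could separate them.
- The nodes of $\mathcal S$ adjacent to a given $W$ lie in different components of $H-W$, since only $W$ can separate them.

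*Cycles near one component.* Fix $W\in\mathcal W$, and let $Y_1,\dots,Y_t$ be the components of $G-W$. If $Y_k$ contains some $X_i\in\mathcal S$ adjacent to $W$, put $y_k=x_i$. There is at most one such $i$. Otherwise choose $y_k\in Y_k$ arbitrarily.

Since $W$ is not special, we may assume that no vertex of $Y_1$ has two neighbours in $W$. Choose $w\in W$ adjacent to $Y_1$. Apply the induction hypothesis to the sets
$$Y_1\cup\{w\},\ Y_2,\ \dots,\ Y_t$$
with marked vertices $w,y_2,\dots,y_t$. This is allowed because their complement $W\setminus\{w\}$ is a proper subset of $R$.

We obtain a set $F_W$ of at most $t(W)-1$ vertices meeting every cycle of $G[W\cup\{y_2,\dots,y_t\}]$. The vertex $y_1$ has degree at most $1$ in $G[W\cup\{y_1,\dots,y_t\}]$. So $F_W$ meets every cycle of this larger graph as well.

*Conclusion.* Put
$$F=\{x_i:X_i\notin\mathcal S\}\cup\bigcup_W F_W.$$
Then $|F|\le c-|\mathcal S|+\sum_W(t(W)-1)=c-1$.

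Let $C$ be a cycle of $G[R\cup\{x_1,\dots,x_c\}]$ that uses $x_i$ only when $X_i\in\mathcal S$. If $x_i\in C$, its two neighbours on $C$ lie in $R$. They lie in the same member of $\mathcal W$, since otherwise the path $C-x_i$ would give a cycle through $X_i$ in the forest $H[\mathcal S\cup\mathcal W]$.

Hence $C$ lies in the union of a single $W$ with vertices $x_i$ for which $X_i\in\mathcal S$ is adjacent to $W$. So $C$ meets $F_W$. ∎

Take the $X_i$ to be the single points of a smallest rank-determining set. Lemma 2.1 and Proposition 5.1 give
$$\operatorname{rd}(\Gamma)\ge\tau(\Gamma)+1. \tag{5}$$

### 5.2. A construction

The next lemma contains both of Luo's constructions. When $H$ is a point, it gives his bound $g+1$. When $H=G$, the sets $B$ in it are the *strong separators* of van Dobben de Bruyn and Gijswijt [DG], which include the vertex sets of loopless models.

**Lemma 5.2.** *Let $H$ be a connected subgraph of a model $G$. Suppose a nonempty set $B\subseteq V(H)$ contains at least two vertices of every cycle of $H$. Then*
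$$\operatorname{rd}(\Gamma)\le|B|+g-\beta(H).$$

*Proof.* Enlarge $H$ to a connected spanning subgraph without creating new cycles. Subdivide each of the remaining $g-\beta(H)$ edges once. Let $A$ consist of $B$ and the new vertices.

Suppose $U$ is a special set of the subdivided graph, disjoint from $A$. Take a component of its complement that meets $B$, and a vertex $v$ in this component with two neighbours in $U$. The vertex $v$ is not new, since otherwise the component would be $\{v\}$. Hence $v$ and a path in $U$ form a cycle of $H$ with at most one vertex in $B$. This is a contradiction, so $A$ is rank-determining. ∎

*Proof of Theorem B(1).* Deleting a vertex of degree at most $\Delta$ lowers $\beta$ by at most $\Delta-1$. So $\tau(\Gamma)\ge g/(\Delta-1)$, and (5) gives the bounds.

For sharpness, take $\Delta$ copies of a tree with $t\ge2$ leaves and maximum degree at most $3$, and identify corresponding leaves. The genus is $(\Delta-1)(t-1)$. Every cycle contains at least two of the $t$ identified points. Lemma 5.2 gives $\operatorname{rd}(\Gamma)\le t=1+g/(\Delta-1)$. ∎

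*Proof of Theorem B(2).* Let $\Gamma$ be a cactus. Pull apart each point that lies on several cycles by inserting a star of bridges. The resulting graph has $g$ disjoint cycles and the same bridge contraction as $\Gamma$. Lemma 2.2 and (5) give $\operatorname{rd}(\Gamma)\ge g+1$, so equality holds.

If $\Gamma$ is not a cactus, it has a subgraph $H$ formed by three internally disjoint paths with the same two ends. Let $B$ consist of these ends. Lemma 5.2 gives $\operatorname{rd}(\Gamma)\le 2+g-2=g$.

A loop of loops has $g-1$ disjoint cycles, so (5) gives equality for it. ∎

### 5.3. Large girth

**Lemma 5.3.** *Let $H$ be a connected simple graph with $n$ vertices, $\beta(H)=h\ge1$, girth at least $\gamma\ge3$, and feedback vertex number $f$. Then some set $B$ containing at least two vertices of every cycle satisfies*
$$|B|\le f+\frac{n-f}{\gamma-1}\le\frac{(\gamma-2)h+3n}{2\gamma-1}.$$

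*Proof.* In a forest with $N$ vertices, at most $N/k$ vertices suffice to meet all $k$-vertex paths [BKKS]. To see this, root the forest and select a deepest vertex whose descendant subtree contains such a path. Every $k$-vertex path meeting this subtree contains the selected vertex. Discard the subtree, which has at least $k$ vertices, and repeat.

Let $F$ be a minimum feedback vertex set. Obtain $B$ by adding to $F$ at most $(n-f)/(\gamma-1)$ vertices that meet all $(\gamma-1)$-vertex paths of $H-F$. A cycle with at most one vertex in $B$ would contain such a path avoiding $B$. This proves the first inequality.

To bound $f$, delete vertices of $H$ one at a time, as long as some deletion lowers $\beta$ by at least $2$. Suppose $s$ vertices are deleted.

The remaining cycles are pairwise disjoint. Indeed, two distinct cycles that meet have a common vertex at which they use different pairs of edges. The restriction of the mod $2$ cycle space to the edges at that vertex then has rank at least $2$. So deleting that vertex would lower $\beta$ by at least $2$.

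If $q$ cycles remain, then
$$f\le s+q,\qquad 2s+q\le h,\qquad s+\gamma q\le n.$$
Multiply the second inequality by $\gamma-1$ and add the third. This gives $(2\gamma-1)f\le(\gamma-1)h+n$. Substituting into $\bigl((\gamma-2)f+n\bigr)/(\gamma-1)$ proves the second inequality of the lemma. ∎

*Proof of Theorem B(3).* A model $G$ of minimum degree at least $3$ has $n\le2g-2$ vertices. Apply Lemmas 5.2 and 5.3 with $H=G$. ∎

*Proof of Theorem B(4).* Fix $\gamma$. With probability tending to $1$, a random simple trivalent graph is connected and has $o(g)$ cycles of length less than $\gamma$ (Bollobás, Wormald; see [W, §2]).

Repeatedly delete an edge of a short cycle. After $o(g)$ deletions we reach a connected spanning subgraph $H$ of girth at least $\gamma$. Part 1 and Lemmas 5.2 and 5.3 give
$$\frac g2+1\le\operatorname{rd}(\Gamma)\le\frac{\gamma+4}{2\gamma-1}\,g+o(g).$$
Since $\gamma$ is arbitrary, the claim follows. ∎

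## 6. Proof of Theorem C(2)

A special vertex set disjoint from $A$ can be checked in polynomial time, so the problem is in coNP. For hardness we reduce from 3-SAT. The reduction adapts the idea of paths with forbidden pairs from [GMO].

**Construction.** Take a formula with $m\ge3$ clauses, indexed by $\mathbb Z/m$, each containing three occurrences of literals. Two distinct occurrences *conflict* if they belong to the same clause or are complementary literals.

For each $i$, take a tree $J_i$ with six leaves and all other degrees equal to $3$. For each occurrence $\ell$ in clause $i$, join a leaf of $J_i$ to a leaf of $J_{i+1}$ by a path $Q_\ell$, using every leaf exactly once. Call the resulting graph $R$.

Make the following additions. Take the paths $Q_\ell$ long enough that all attachments use distinct interior vertices.

- For each conflicting pair $\ell,\ell'$, join $Q_\ell$ to $Q_{\ell'}$ by two new paths, each with two inner vertices. Call these paths *links*.
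- Add a cycle $Z$ with one vertex for each occurrence $\ell$, and join this vertex to an interior vertex $u_\ell$ of $Q_\ell$.

The resulting graph $G$ is simple and connected, has maximum degree $3$, and has polynomial size. Put $A=V(G)\setminus V(R)$. Every vertex of $A$ has exactly one neighbour in $R$. We show that the formula is satisfiable if and only if $A$ is not rank-determining.

**Suppose the formula is satisfiable.** Choose a true occurrence in each clause. No two chosen occurrences conflict. Their paths, joined through the trees $J_i$, form a cycle $C$. Put $v=u_\ell$ for one chosen $\ell$, and let $U=V(C)\setminus\{v\}$.

The graph $G-U$ is connected, for the following reasons.

- The vertex $v$ and all unchosen paths are joined to $Z$.
- Every link has an end on an unchosen path.
- Every component of $J_i-V(C)$ contains an end of an unchosen path.

Since $v$ has two neighbours in $U$, the set $U$ is special. It is disjoint from $A$, so $A$ is not rank-determining.

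**Suppose a special set $U$ is disjoint from $A$.** Some vertex $v\notin U$ has two neighbours in $U$, and necessarily $v\in R$. So $R$ has a cycle $C$ with $V(C)\setminus\{v\}\subseteq U$.

If $C$ contained the paths of two conflicting occurrences, one of their two links would have both ends in $U$. The inner vertices of this link would form a component of $G-U$ violating (T1). So $C$ uses no conflicting pair. In particular, it uses at most one path from each clause.

The $J_i$ are trees, so $C$ uses at least one path. It enters and leaves each $J_i$ equally often, so it uses exactly one path from each clause. The corresponding literals are consistent, and making them true satisfies the formula. ∎
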